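\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Felli--Schneider curve for the fractional Caffarelli--Kohn--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radial symmetry of minimizers for the fractional Caffarelli--Kohn--Nirenberg inequality
\[
\Lambda\Big(\int_{\R^n}\frac{|u|^p}{|x|^{\beta p}}\,dx\Big)^{2/p}\le
\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\gamma}|x|^\alpha|y|^\alpha}\,dy\,dx
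\]
in the range $-2\gamma<\alpha<0$, $\alpha<\beta<\alpha+\gamma$, where rearrangement does not apply. Ao, DelaTorre and Gonz\'alez conjectured that symmetry and symmetry breaking are separated by one curve, on which the radial minimizer loses its linear stability. We prove this conjecture, for all admissible $\alpha$ and $\beta$, whenever $\gamma/n$ is below a universal constant. Thus it holds for every $\gamma\in(0,1)$ in all large dimensions, and for small $\gamma$ in every dimension.

For arbitrary $n\ge2$ and $\gamma\in(0,1)$ we prove the conjecture in a strip along the line $\beta=\alpha$, and we confine the whole transition between two explicit curves. For $n\geq3$ their Hardy coefficients differ by a factor of at most $(n/(n-2))^\gamma$.
\end{abstract}

\section{Introduction and statement of the results}

The Caffarelli--Kohn--Nirenberg (CKN) inequality \cite{CKN},
\[
\Lambda\Big(\int_{\R^n}\frac{|u|^p}{|x|^{\beta p}}\,dx\Big)^{2/p}\le\int_{\R^n}\frac{|\nabla u|^2}{|x|^{2\alpha}}\,dx,
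\]
is invariant under rotations, but Catrina and Wang \cite{CW} found that its minimizers need not be radial. Felli and Schneider \cite{FS} computed the curve on which the radial minimizer becomes linearly unstable. Dolbeault, Esteban and Loss \cite{DEL} proved that this curve is exactly the boundary of the symmetry region.

This paper concerns the same question for the fractional inequality
\begin{equation}\label{ckn}
\Lambda\Big(\int_{\R^n}\frac{|u|^p}{|x|^{\beta p}}\,dx\Big)^{2/p}\le
\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\gamma}|x|^\alpha|y|^\alpha}\,dy\,dx,
\qquad p=\frac{2n}{n-2\gamma+2(\beta-\alpha)},
\end{equation}
studied by Ao, DelaTorre and Gonz\'alez \cite{ADG}. For $\alpha\ge0$ rearrangement settles the matter, so we assume throughout that
\begin{equation}\label{range}
n\ge2,\qquad 0<\gamma<1,\qquad -2\gamma<\alpha<0,\qquad \alpha<\beta<\alpha+\gamma .
\end{equation}
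Then $2<p<2^*:=\frac{2n}{n-2\gamma}$.

We recall the formulation of \cite{ADG}. Put $x=e^t\theta$ and $v=|x|^{\frac{n-2\gamma}2-\alpha}u$. The best constant in \eqref{ckn} is found by minimizing
\begin{equation}\label{F}
F(v)=\frac{\langle v,(P_\gamma+\tau)v\rangle}{\|v\|_p^2},\qquad
\tau=C(\alpha)=-4^\gamma\frac{\Gamma(\frac{n-\alpha}2)\Gamma(\gamma+\frac\alpha2)}{\Gamma(\frac{n-\alpha}2-\gamma)\Gamma(\frac\alpha2)},
\end{equation}
where $P_\gamma$ is the conformal fractional Laplacian on $\Cy=\R\times\mathbb S^{n-1}$. The map $\alpha\mapsto C(\alpha)$ is a decreasing bijection from $(-2\gamma,0)$ onto $(0,\infty)$. The infimum of $F$ is attained, and so is its infimum among functions of $t$ alone \cite{ADG}. We speak of \emph{minimizers} and \emph{radial minimizers}, respectively. Given a radial minimizer $\bar v>0$, normalized by $P_\gamma\bar v+\tau\bar v=\bar v^{p-1}$, let $\lambda_1$ be the bottom of the spectrum of
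\[
\bar L=P_\gamma+\tau-(p-1)\bar v^{p-2}
\]
on functions of the form $\phi(t)\theta_1$.

It is shown in \cite[Theorem 1.4]{ADG} that symmetry is broken near the line $\beta=\alpha$, and below a non-explicit curve when $\alpha$ is close to $-2\gamma$. Musina and Nazarov \cite{MN} proved symmetry breaking for large $\tau$. To our knowledge, the only symmetry result in the range \eqref{range} is that of De Nitti, Glaudo and K\"onig \cite{DGK}, which requires $p<2+\eps$ for a non-explicit $\eps$. The conjecture of \cite[Remark 7.1]{ADG} is that $\{\lambda_1=0\}$ is a curve, and that the symmetry breaking region is the side of it on which $\lambda_1<0$.

Our results are best expressed through the quantities
\begin{equation}\label{T}
T=\frac{p-2}{2^*-p}\,C(\alpha),\qquad
c_{n,\gamma}=4^\gamma\frac{\Gamma(\frac{n+2\gamma}4)^2}{\Gamma(\frac{n-2\gamma}4)^2},\qquad
q_{n,\gamma}=\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)}.
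\end{equation}
Here $c_{n,\gamma}$ is the sharp Hardy constant, and $q_{n,\gamma}$ is the lowest eigenvalue of the conformal fractional Laplacian on $\mathbb S^n$. The pair $(p,T)\in(2,2^*)\times(0,\infty)$ parametrizes the admissible $(\alpha,\beta)$.

\begin{theorem}[Explicit regions]\label{thm1}
Assume \eqref{range}.
\begin{itemize}
\item[(i)] If $T\le c_{n,\gamma}$, then every minimizer is radial and has $\lambda_1>0$.
\item[(ii)] If $T\ge q_{n,\gamma}$, then every radial minimizer has $\lambda_1<0$, and no minimizer is radial.
\end{itemize}
\end{theorem}

In other words, we have symmetry and symmetry breaking, respectively, when
\[
\frac{p-2}{2^*-2}\le\frac{c_{n,\gamma}}{c_{n,\gamma}+C(\alpha)}\qquad\text{and when}\qquad
\frac{p-2}{2^*-2}\ge\frac{q_{n,\gamma}}{q_{n,\gamma}+C(\alpha)} .
\]
In the range \eqref{range} this contains the three results quoted above. The gap is small: $q_{n,\gamma}/c_{n,\gamma}\le(\frac n{n-2})^\gamma$ for $n\ge3$. Our main theorem closes it when $(\beta-\alpha)/n$ is small.

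\begin{theorem}[The Felli--Schneider curve]\label{thm2}
For every $p_0>2$ there is $\delta_0>0$, depending only on $p_0$, with the following property. Let $n\ge2$, $\gamma\in(0,1)$ and $p\in(2,2^*)$ satisfy
\[
p\le p_0,\qquad \beta-\alpha=\frac np-\frac{n-2\gamma}2\le\delta_0\,n .
\]
Then there is $T_{FS}=T_{FS}(n,\gamma,p)\in(c_{n,\gamma},q_{n,\gamma})$, continuous in $p$, such that:
\begin{itemize}
\item[(i)] for every radial minimizer, $\lambda_1$ is positive, zero or negative according as $T<T_{FS}$, $T=T_{FS}$ or $T>T_{FS}$;
\item[(ii)] if $T\le T_{FS}$, every minimizer is radial;
\item[(iii)] if $T>T_{FS}$, no minimizer is radial.
\end{itemize}
Moreover,
\begin{equation}\label{limits}
\lim_{n\to\infty}\frac{T_{FS}-c_{n,\gamma}}{q_{n,\gamma}-c_{n,\gamma}}=\frac12,\qquad
\lim_{p\to2^*}T_{FS}=q_{n,\gamma}\frac{\Gamma(\frac n2)\Gamma(\frac{n+1}2-\gamma)}{\Gamma(\frac{n+1}2)\Gamma(\frac n2-\gamma)},
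\end{equation}
where the first limit is uniform in $\gamma$ and $p$, and the second is for fixed $n$ and $\gamma$.
\end{theorem}

The constant $\delta_0$ does not degenerate as $p\to2$, $\gamma\to0$ or $n\to\infty$. Since $\beta-\alpha<\gamma$, and $2^*\le6$ when $\gamma\le n/3$, the choice $p_0=6$ gives the following.

\begin{corollary}
There is a universal $\delta_0>0$ such that the conjecture of \cite{ADG} holds in the whole range \eqref{range} whenever $\gamma\le\delta_0n$. In particular, it holds for all $\gamma\in(0,1)$ if $n\ge1/\delta_0$, and for all $n\ge2$ if $\gamma\le2\delta_0$.
\end{corollary}

We have not computed $\delta_0$, and we do not prove the conjecture for all $(n,\gamma)$. In finitely many dimensions, the part of the window $c_{n,\gamma}<T<q_{n,\gamma}$ away from the line $\beta=\alpha$ remains open.

\medskip

Theorem \ref{thm1}(i) combines polarization \cite{BS} with an identity of Kazdan--Warner type \cite{KW}. Polarization turns the identity into a relation between moments of a positive measure, to which Chebyshev's inequality applies. Part (ii) sums the second variation over the coordinate functions of $\mathbb S^n$, an idea taken from Frank and Lieb \cite{FL}.

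For Theorem \ref{thm2} neither $\bar v$ nor $\lambda_1$ is explicit, and no analogue of the flow of \cite{DEL} is known. We regard \eqref{F} as a perturbation, of size $\delta=(\beta-\alpha)/n$, of the Sobolev inequality whose critical exponent is $p$. By itself this locates the transition only approximately. To locate it exactly, we expand the energy to high order around the true radial minimizer. The quadratic coefficient has the sign of $\lambda_1$, and a comparison of the two expansions shows that the quartic coefficient is positive on the curve. For $\gamma=1$, where everything is explicit, the quartic term was studied by Frank and Peteranderl \cite{FP} and, uniformly in the dimension, by Li and Wei \cite{LW}. Our uniform estimates use the truncation idea of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, which Chen, Lu and Tang \cite{CLT} extended to fractional orders. We do not use the non-degeneracy and uniqueness theorems of \cite{ADG}.

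Sections \ref{s2} and \ref{s3} collect facts on $P_\gamma$ and on minimizers. Theorem \ref{thm1} is proved in Section \ref{s4}, and Theorem \ref{thm2} in Sections \ref{s5}--\ref{s7}. The computations with special functions are in the Appendix.

\section{The conformal fractional Laplacian}\label{s2}

We write $z=(t,\theta)$ for points of $\Cy$, $d\mu$ for its measure, and $\|\cdot\|_r$ for the norm of $L^r(\mu)$. In double integrals a prime denotes evaluation at the second point. For $0<a<1$ let
\[
P_av=|x|^{\frac{n+2a}2}(-\Delta)^a\big(|x|^{-\frac{n-2a}2}v\big).
\]
By \cite{DG} (see also \cite[Section 2]{ADG}),
\[
\langle v,P_av\rangle=c_{n,a}\|v\|_2^2+\frac12\iint K_a\,(v-v')^2,
\]
where $K_a(z,z')$ is a positive multiple of $(\cosh(t-t')-\theta\cdot\theta')^{-\frac{n+2a}2}$. On spherical harmonics of degree $m$, $P_a$ is the Fourier multiplier in $t$ with symbol
\begin{equation}\label{symbol}
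\Theta_a^{(m)}(\xi)=4^a\prod_{\pm}\frac{\Gamma(\frac n4+\frac a2+\frac m2\pm\frac{i\xi}2)}{\Gamma(\frac n4-\frac a2+\frac m2\pm\frac{i\xi}2)} .
\end{equation}
Thus $P_a:H^{r+2a}(\Cy)\to H^r(\Cy)$ is an isomorphism. Its inverse is a conjugate of the Riesz potential, and its kernel $G_a$ is a positive multiple of $(\cosh(t-t')-\theta\cdot\theta')^{-\frac{n-2a}2}$.

Let $w\in H^1\cap H^{2a}$ be positive, bounded and continuous, with $P_aw/w$ bounded. Expanding the square gives the ground state representation (compare \cite{FLS})
\begin{equation}\label{gs}
\langle wf,P_a(wf)\rangle=\int f^2\,wP_aw+\frac12\iint K_a\,ww'(f-f')^2,
\end{equation}
first for $wf\in C_c^\infty$ and then, by density, for $wf\in H^a$.

Finally, $\omega=(\tanh t,\theta/\cosh t)$ maps $\Cy$ conformally into $\mathbb S^n$. If $\mathcal U_a=(\cosh t)^{-\frac{n-2a}2}$ and $Y$ is a spherical harmonic of degree $l$ on $\mathbb S^n$, then \cite{Be}
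\begin{equation}\label{sphere}
P_a\big(\mathcal U_aY(\omega)\big)=\frac{\Gamma(l+\frac n2+a)}{\Gamma(l+\frac n2-a)}(\cosh t)^{-2a}\,\mathcal U_aY(\omega).
\end{equation}

\section{Minimizers in cylindrical variables}\label{s3}

By a \emph{reflection} we mean the reflection $\sigma$ of $\Cy$ in $\{t=t_0\}$ or in $\{\theta\cdot e=0\}$. We write $\Sigma$ for one of the two halves it exchanges. Let $w$ be odd under $\sigma$, and let $\tilde w$ be the odd function equal to $|w|$ on $\Sigma$. Then
\begin{equation}\label{pol}
\langle w,P_\gamma w\rangle-\langle\tilde w,P_\gamma\tilde w\rangle
=2\iint_{\Sigma\times\Sigma}\big(K_\gamma(z,z')-K_\gamma(z,\sigma z')\big)\big(|ww'|-ww'\big).
\end{equation}
The difference of kernels is positive on $\Sigma\times\Sigma$, and the same is true for $G_\gamma$. Let $X$ be the space of functions in $H^\gamma(\Cy)$ that depend only on $(|t|,\theta_1)$.

Minimizers and radial minimizers have one sign, since otherwise $F(|v|)<F(v)$. In this section and the next we normalize them by
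\begin{equation}\label{EL}
P_\gamma v=g(v):=v^{p-1}-\tau v,\qquad v\ge0 .
\end{equation}

\begin{lemma}\label{basic}
Let $v$ be a minimizer or a radial minimizer. Then $v$ is positive and continuous, $v\in H^{1+2\gamma}$, and $v\le Ce^{-(n/2-\gamma)|t|}$. For every reflection, $v-v\circ\sigma$ has one sign on $\Sigma$. After a translation and a rotation, $v\in X$ and $v$ is non-increasing in $|t|$.
\end{lemma}

\begin{proof}
We have $v\le P_\gamma^{-1}v^{p-1}$, and $G_\gamma(z,\cdot)\in L^r$ for $1\le r<\frac n{n-2\gamma}$. As $p<2^*$, finitely many applications of Young's inequality give $v\in L^\infty$. So $v=P_\gamma^{-1}g(v)$ is uniformly continuous and tends to zero at infinity. Then $g(v)_+$ has compact support, and $v\le P_\gamma^{-1}g(v)_+$ gives the decay. The kernel of $(P_\gamma+\tau)^{-1}$ is positive, so $v>0$. Since $g$ is locally Lipschitz, $v\in H^r$ implies $v\in H^{r+2\gamma}$ for $r\le1$. This gives the regularity.

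Replace the odd part $w$ of $v$ by $\tilde w$. This preserves $\|v\|_2$, $\|v\|_p$ and the class of radial functions. By \eqref{pol} and minimality, $w$ has one sign on $\Sigma$. Now translate so that $\{t>0\}$ carries half of $\int v^p$, and rotate so that $\int\theta_jv^p=0$ for $j\ge2$. The sign property forces $v=v\circ\sigma$ for the reflections in $\{t=0\}$ and in $\{\theta\cdot e=0\}$ with $e\perp e_1$. For $t_0>0$ it forces $v\le v\circ\sigma$ on $\{t>t_0\}$, which is the monotonicity.
\end{proof}

The essential spectrum of $\bar L$ is positive. Hence, \emph{if $\lambda_1\le0$, it is an eigenvalue with an eigenfunction $\phi(t)\theta_1$ where $\phi\ge0$ is even}. Indeed, $\phi$ has one sign by \eqref{pol}, and we may take its even part. Also, the second variation of $F$ at $\bar v$ in directions orthogonal to $\bar v^{p-1}$ is a positive multiple of the form of $\bar L$. So $\lambda_1\ge0$ if $\bar v$ is a minimizer.

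\section{Proof of Theorem \ref{thm1}}\label{s4}

\subsection{Symmetry}

Let $\Sigma=\{\theta_1>0\}$ and
\[
h=e^{-t}\theta_1,\qquad Z=\partial_{x_1}=e^{-t}\big(\theta_1\partial_t+\nabla_\theta\theta_1\cdot\nabla_\theta\big),\qquad Z_\pm=Z-\tfrac{n\pm2\gamma}2\,h .
\]
Then $Zt=h$ and $\operatorname{div}Z=-nh$ on $\Cy$, so the formal adjoint of $Z_+$ is $-Z_-$. Since $\partial_{x_1}$ commutes with $(-\Delta)^\gamma$, we have $P_\gamma Z_-=Z_+P_\gamma$ on $C_c^\infty(\Cy)$.

\begin{lemma}\label{odd}
Let $w\in H^\gamma$ be odd in $\theta_1$ and non-negative on $\Sigma$. Suppose that $P_\gamma w+\tau w=Ww$, where $W$ is bounded, even in $\theta_1$, and tends to zero as $|t|\to\infty$. Then $|w|\le Ce^{-(n/2-\gamma+1)|t|}$, and
\begin{align}
\int hWw&=\big(\tau+(2^*-1)c_{n,\gamma}\big)\int hw,\label{id1}\\
\int(Z_-f)\,P_\gamma w&=\int w\,Z_+P_\gamma f\qquad\text{for all }f\in H^{1+2\gamma}.\label{id2}
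\end{align}
\end{lemma}

\begin{proof}
As in Lemma \ref{basic}, $w$ is bounded. For $z\in\Sigma$,
\[
0\le w(z)\le\int_\Sigma\big(G_\gamma(z,z')-G_\gamma(z,\sigma z')\big)\big((W-\tau)_+w\big)(z')\,d\mu(z').
\]
The last factor has compact support, so the formula for $G_\gamma$ gives the decay.

Therefore the Fourier transforms of $w$ and $P_\gamma w$ are holomorphic for $|\operatorname{Im}\xi|<\frac n2-\gamma+1$. In this strip, which contains $\R-i$, the symbols $\Theta_\gamma^{(m)}$ with $m\ge1$ have no zeros or poles. Project the equation onto $\theta_1$ and evaluate at $\xi=-i$. Since $\Theta_\gamma^{(1)}(-i)=\frac{n+2\gamma}{n-2\gamma}c_{n,\gamma}$, we get \eqref{id1}.

On odd functions, $e^{-t}P_\gamma e^t$ has symbol $\Theta^{(m)}_\gamma(\xi-i)$ with $m\ge1$. By Stirling's formula its modulus is comparable to $(m+|\xi|)^{2\gamma}$. Hence $e^{-t}w\in H^{2\gamma}$. The operators $e^tZ_\pm$ are of first order with bounded coefficients. So both sides of \eqref{id2} are continuous in $(f,e^{-t}w)\in H^{1+2\gamma}\times H^{2\gamma}$ for odd $w$. They agree on $C_c^\infty$, which proves \eqref{id2}.
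\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}(i).}
Suppose that there is a non-radial minimizer, or a radial minimizer with $\lambda_1=0$. In each case we construct a finite measure $\pi\geq0$ on a bounded subset of $(0,\infty)$, not concentrated at one point, with
\begin{equation}\label{moments}
(p-1)\int y^{p-2}d\pi=\big(\tau+(2^*-1)c_{n,\gamma}\big)\int d\pi,\qquad
(2^*-p)\int y^{p-1}d\pi=(2^*-2)\,\tau\int y\,d\pi .
\end{equation}
This suffices. Indeed, $y$ and $y^{p-2}$ are increasing, so Chebyshev's inequality gives $\int y^{p-1}d\pi\int d\pi>\int y\,d\pi\int y^{p-2}d\pi$. By \eqref{moments},
\[
(2^*-2)(p-1)\tau>(2^*-p)\big(\tau+(2^*-1)c_{n,\gamma}\big).
\]
Since $(2^*-2)(p-1)-(2^*-p)=(2^*-1)(p-2)$, this says that $T>c_{n,\gamma}$.

\emph{Case 1: $v$ is a non-radial minimizer.} By Lemma \ref{basic} we may rotate so that $w=\frac12(v-v\circ\sigma)$ is non-negative on $\Sigma$ and not zero. Lemma \ref{odd} applies, with $W$ the difference quotient of $y^{p-1}$ between $v\circ\sigma$ and $v$. Define the absolutely continuous measure $\pi$ by
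\[
\int\psi\,d\pi=\int_\Sigma h\int_{v\circ\sigma}^{v}\psi(y)\,dy\,d\mu .
\]
Then \eqref{id1} is the first identity in \eqref{moments}.

Next use \eqref{id2} with $f=v-w$. Insert cut-offs $\chi_j=\chi(t/j)$ and integrate by parts on the right. The terms containing $\chi_j'$ tend to zero because $hw\in L^1$. As $Z_-$ reverses parity in $\theta_1$, we obtain
\[
\int\chi_j\,(Z_-v)\,g(v)=\int\chi_j\big((Z_-f)P_\gamma w+(Z_-w)P_\gamma f\big)\longrightarrow0 .
\]
Write $g(v)Zv=Z\big(\frac1pv^p-\frac\tau2v^2\big)$ and integrate by parts again. Only the odd part of a function of $v$ contributes against $h$, and it is $O(|w|)$. In the limit,
\[
\int_\Sigma h\,\big(H(v)-H(v\circ\sigma)\big)=0,\qquad H(y)=\Big(\frac np-\frac{n-2\gamma}2\Big)y^p-\gamma\tau y^2 .
\]
This is the second identity in \eqref{moments}, because $H'(y)=\frac{n-2\gamma}2\big((2^*-p)y^{p-1}-(2^*-2)\tau y\big)$.

\emph{Case 2: $\lambda_1=0$.} Apply Lemma \ref{odd} to the eigenfunction $w=\phi\theta_1$, with $W=(p-1)\bar v^{p-2}$ and $f=\bar v$. Here $P_\gamma w=g'(\bar v)w$, so the terms with $Z\bar v$ cancel in \eqref{id2}. What remains is
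\[
\int hw\big((2^*-1)g(\bar v)-\bar vg'(\bar v)\big)=0.
\]
Thus \eqref{moments} holds for the image $\pi$ of $hw\,d\mu$ under $\bar v$. If $\pi$ were a point mass, $W$ would be constant where $w\ne0$. Then $w$ would be an $L^2$ eigenfunction of $P_\gamma$, which \eqref{symbol} excludes.\qed

\subsection{Symmetry breaking}

\noindent{\bf Proof of Theorem \ref{thm1}(ii).}
Let $\bar v$ be an even radial minimizer with $\lambda_1\ge0$. We show that $T<q_{n,\gamma}$. For every coordinate $\omega_j$ of $\omega$ we have $\langle\bar v\omega_j,\bar L(\bar v\omega_j)\rangle\ge0$. For $\tanh t$ this is radial minimality, and for the others it follows from $\lambda_1\ge0$. Summing and using \eqref{gs},
\[
(p-2)\int\bar v^p\le\frac12\iint K_\gamma\,\bar v(z)\bar v(z')|\omega-\omega'|^2 .
\]
With $\mathcal U=\mathcal U_\gamma$, formula \eqref{sphere} for $l=0,1$ gives
\[
\frac12\int K_\gamma|\omega-\omega'|^2\,\mathcal U(z')\,d\mu(z')=\sum_j\omega_jP_\gamma(\mathcal U\omega_j)-P_\gamma\mathcal U
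=(2^*-2)q_{n,\gamma}(\cosh t)^{-2\gamma}\mathcal U .
\]
Let $I=q_{n,\gamma}\int(\cosh t)^{-2\gamma}\bar v^2$. Applying $2ff'\le f^2+(f')^2$ to $f=\bar v/\mathcal U$, we find $(p-2)\int\bar v^p\le(2^*-2)I$. On the other hand, \eqref{gs} with $w=\mathcal U$ gives $\int\bar v^p\ge I+\tau\int\bar v^2$. Hence
\[
(p-2)\,\tau\int\bar v^2\le(2^*-p)I<(2^*-p)\,q_{n,\gamma}\int\bar v^2 ,
\]
as claimed.\qed

\section{Comparison with the Sobolev inequality}\label{s5}

\subsection{Normalizations}

Define $s\in(0,\gamma)$ and $\delta$ by
\[
p=\frac{2n}{n-2s},\qquad\delta=\frac{\gamma-s}n=\frac{\beta-\alpha}n .
\]
Take any sequence of triples $(n,\gamma,p)$ with $p\le p_0$ and $\delta\to0$. It is enough to prove (i)--(iii) of Theorem \ref{thm2} for all late terms of a subsequence. We may therefore assume one of the following:
\begin{itemize}
\item[(I)] $n$ is constant, and $s,\gamma\to s_*\in[0,1]$ with $s_*<n/2$;
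\item[(II)] $n\to\infty$.
\end{itemize}
By Theorem \ref{thm1} we may also assume $c_{n,\gamma}\le T\le q_{n,\gamma}$. From now on all statements concern late terms of the sequence. \emph{Positive constants $c,C$, and those implied by $O$ and $\asymp$, are independent of the term, of $T$, and of the choice of minimizers.}

Write $\sP_a=P_a/c_{n,a}=1+aH_a$, and set
\[
A=\frac{P_\gamma+\tau}{c_{n,\gamma}+\tau},\qquad
k=\frac{\gamma\,c_{n,\gamma}}{s(c_{n,\gamma}+\tau)},\qquad
B=\frac{n-2s}4H_\gamma,\qquad R=\frac{n-2s}{4\delta}(kH_\gamma-H_s).
\]
Then
\begin{equation}\label{AB}
A=1+(p-2)kB=\sP_s+(p-2)\delta R .
\end{equation}
The number $k$ is a decreasing function of $T$, and \eqref{T} gives
\begin{equation}\label{kappa}
k=1-\kappa\delta,\qquad\kappa=k\,\frac n\gamma\Big(\frac{nT}{(n-2\gamma)c_{n,\gamma}}-1\Big).
\end{equation}
For $y$ in the hyperbolic space $\mathbb H^{n+1}=\{y_0^2-y_1^2-\dots-y_{n+1}^2=1,\ y_0>0\}$, consider the bubble
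\[
V_y=a_0\Big(y_0\cosh t-y_{n+1}\sinh t-\sum_{j=1}^ny_j\theta_j\Big)^{-n/p},\qquad a_0^{p-2}=\frac{q_{n,s}}{c_{n,s}} .
\]
It solves $\sP_sV_y=V_y^{p-1}$. We multiply $\mu$ by a constant so that $\|V_y\|_p=1$. With $\|v\|^2=\langle v,\sP_sv\rangle$, the sharp Sobolev inequality of Lieb \cite{Lieb} reads $\|v\|\ge\|v\|_p$, with equality exactly for multiples of bubbles. Also $\|v\|\ge\|v\|_2$. The bubbles in $X$ are
\[
U_\eps=a_0\Big(\cosh\tfrac\eps{\sqrt n}\cosh t-\theta_1\sinh\tfrac\eps{\sqrt n}\Big)^{-n/p},\qquad\eps\in\R .
\]
We put
\[
U=U_0,\qquad\rho_R(\eps)=\langle U_\eps,RU_\eps\rangle,\qquad\rho_B(\eps)=\langle U_\eps,BU_\eps\rangle,\qquad\zeta=2n\log\cosh\tfrac\eps{\sqrt n}.
\]
The next lemma is proved in the Appendix. A superscript $(m)$ denotes restriction to spherical harmonics of degree $m$.

\begin{lemma}\label{num}
\begin{itemize}
\item[(a)] $0\le\kappa\le C$, $1\le a_0\le C$, and $\mu(\{|t|\le n^{-1/2}\})\asymp1$.
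\item[(b)] $R\ge nH_s-C$ and $B^{(1)}-B^{(0)}\le C(1+B^{(0)})$. For each $M$ there is $m_0$ such that $R^{(m)}\ge M\sP_s^{(m)}$ for $m\ge m_0$.
\item[(c)] $\|V_y-V_{\tilde y}\|\asymp\min\{1,\sqrt n\operatorname{dist}(y,\tilde y)\}$.
\item[(d)] For $\eps$ in a fixed bounded interval, $U_\eps$, $BU_\eps$, $RU_\eps$ and each of their $\eps$-derivatives are bounded in $L^2$. On this interval $\rho_R$ and $\rho_B$ are functions of $\zeta$ with bounded derivatives, $\partial_\zeta^2\rho_R\ge c$, and $\partial_\zeta\rho_B(0)\ge c$.
\end{itemize}
\end{lemma}

Minimizing $F$ is the same as minimizing the first of the functionals
\[
J(v)=\frac1{p-2}\Big(\frac{\langle v,Av\rangle}{\|v\|_p^2}-1\Big),\qquad
J_0(v)=\frac1{p-2}\Big(\frac{\|v\|^2}{\|v\|_p^2}-1\Big)\ge0 .
\]
If $\|v\|_p=1$, then $J(v)=J_0(v)+\delta\langle v,Rv\rangle$. Since $A\ge1$ and $R\ge-C$, it follows that
\begin{equation}\label{J0}
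0\le J_0(v)\le J(v)+C\delta\qquad\text{whenever }J(v)\le1 .
\end{equation}

\subsection{A uniform coercivity estimate}

Let
\[
\ln_pu=\frac{u^{p-2}-1}{p-2},\qquad\varphi(u)=\frac{\frac2pu_+^p-u_+^2}{p-2},\qquad
D(g,w)=\varphi(g+w)-\varphi(g)-\varphi'(g)w .
\]
For $u>0$ we have $\log u\le\ln_pu\le u^{p-2}\log u$, $\varphi'(u)=2u\ln_pu$ and $\varphi''(u)\le2\ln_p(eu)$. Also $\varphi''(1)=2$, and each derivative of $\varphi$ is bounded near $1$, uniformly for $2<p\le p_0$.

\begin{lemma}\label{coercive}
Let $\nu$ be a probability measure, with $L^r$ norms $|\cdot|_r$. Let $\E(f)$ be the integral of $(f(z)-f(z'))^2$ against a positive measure, and let $\Q(f)=|f|_2^2+(p-2)\E(f)$. Let $\mathcal F$ be a linear space on which $\Q$ is finite and which is stable under $f\mapsto(f-h)_+$ for $h>0$. Suppose that on $\mathcal F$
\begin{equation}\label{hyp}
|f|_p^2\le e^{p-2}\Q(f),\qquad\E(f)\ge(1+c_0)|f|_2^2-\Pi(f)^2,
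\end{equation}
where $c_0>0$ and $\Pi\le C_0|\cdot|_2$ is a seminorm. Then there are $\eta,c>0$, depending only on $p_0,c_0,C_0$, such that
\[
\E(w)-\int D(g,w)\,d\nu\ge c\,\Q(w)-2\Pi(w)^2
\]
for all $w\in\mathcal F$ with $|w|_p\le\eta$ and all measurable $g$ with $|g-1|\le\eta$.
\end{lemma}

\begin{proof}
Fix $h\in(0,\frac12)$ such that $\frac12\varphi''\le1+\frac{c_0}4$ on $(-\infty,1+3h]$, and let $\eta\le h$. Split $w=w_1+w_2$ with $w_2=(w-h)_+$, and put $M=2C_0^2$. We claim that, for a suitable $\Lambda\ge1$,
\begin{equation}\label{pointwise}
D(g,w)\le\big(1+\tfrac{c_0}2\big)w_1^2+w_2^2\ln_p(\Lambda w_2)-Mw_2^2 .
\end{equation}
If $w\le2h$, then $D\le(1+\frac{c_0}4)w^2$. This proves \eqref{pointwise} where $w_2=0$. It also proves it where $0<w_2\le h_1$, for a small $h_1$ independent of $\Lambda$, because there $w_1=h$ and $\ln_p(\Lambda w_2)\ge\log w_2$. Where $w_2\ge h_1$, choose $C_1\ge1$ so that $u=C_1w_2\ge e(g+w)\ge1$. Then
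\[
D+Mw_2^2\le(h+w_2)^2\ln_pu+Mw_2^2\le w_2^2\big(\ln_pu+C_2u^{p-2}\big)\le w_2^2\ln_p(e^{C_2}u),
\]
where we used $\ln_pu\le u^{p-1}$. This proves the claim.

Now require $\Lambda\eta\le e^{-2}$. The first inequality in \eqref{hyp} gives
\[
\int w_2^2\ln_p(\Lambda w_2)\,d\nu=\frac{(\Lambda|w_2|_p)^{p-2}|w_2|_p^2-|w_2|_2^2}{p-2}
\le\E(w_2)-\frac{1-e^{-(p-2)}}{p-2}\,\Q(w_2).
\]
The second gives
\[
\E(w_1)-\big(1+\tfrac{c_0}2\big)|w_1|_2^2\ge c\,\Q(w_1)-\Pi(w_1)^2\ge c\,\Q(w_1)-2\Pi(w)^2-M|w_2|_2^2 .
\]
Both $w_1$ and $w_2$ are non-decreasing functions of $w$, so $\E(w)\ge\E(w_1)+\E(w_2)$. Integrating \eqref{pointwise} finishes the proof.
\end{proof}

The following uniform stability estimate is essentially due to Chen, Lu and Tang \cite{CLT}. We include a short proof of the version we need.

\begin{proposition}\label{stability}
For $0\le v\in H^s(\Cy)$, $v\neq0$, let $d(v)=\inf_{a,y}\|v-aV_y\|/\|v\|$. Then $J_0(v)\ge c\,d(v)^2$, with $c$ depending only on $p_0$.
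\end{proposition}

\begin{proof}
Take $d\nu=U^pd\mu$ and $\Q(f)=\|Uf\|^2$, which has the required form by \eqref{gs}. By \eqref{sphere}, on spherical harmonics of degree at least two on $\mathbb S^n$ we have $\E(f)\ge(1+\frac{(p-1)n}{n+p})|f|_2^2\ge\frac32|f|_2^2$. So \eqref{hyp} holds with $c_0=\frac12$ and with $\Pi(f)$ twice the norm of the projection of $f$ on degrees $0$ and $1$.

If $d(v)$ is small, the infimum is attained \cite{CFW}. By conformal invariance we may then assume $v=U(1+w)$ with $\Pi(w)=0$. Concavity of $u\mapsto u^{2/p}$ and Lemma \ref{coercive} give
\[
\frac{\Q(1+w)-|1+w|_p^2}{p-2}\ge\E(w)-\int D(1,w)\,d\nu\ge c\,\Q(w).
\]
Thus $J_0\ge c_1d^2$ when $d\le\eta_0$, where $c_1,\eta_0$ depend only on $p_0$.

It remains to bound $j_0=\inf\{J_0(v):v\ge0,\ d(v)\ge\eta_0/2\}$ from below. Fix $n,s$ and suppose $j_0<c_1\eta_0^2/4$. A minimizing sequence with $\|v_i\|_p=1$ then has $d(v_i)>\eta_0$ eventually. The gradient of $J_0$ at $v_i$ is a positive multiple of $v_i-\|v_i\|^2\sP_s^{-1}v_i^{p-1}$, so a short descent step preserves both constraints. Hence the gradients tend to zero.

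We now use the fractional form of Struwe's theorem, which follows from the profile decomposition of \cite{Ge} and the classification of \cite{CLO}. It says that a bounded sequence $u_i\ge0$ with $\|u_i-\sP_s^{-1}u_i^{p-1}\|\to0$ is, along a subsequence and up to $o(1)$, a sum of $N$ asymptotically orthogonal bubbles. Applied to a multiple of $v_i$, it gives $1+(p-2)j_0=N^{1-2/p}$. Since $d(v_i)>\eta_0$, we have $N\ge2$. Therefore $j_0\ge(\log2)/p_0$.
\end{proof}

\subsection{Localization}

We measure the asymmetry of a function near $U$ by
\[
\ell(v)=\frac{\int\psi_1v\,d\mu}{\int\psi_0v\,d\mu},\qquad\psi_0=\mathbf 1_{\{|t|\le n^{-1/2}\}},\quad\psi_1=\sqrt n\,\theta_1\psi_0 .
\]
The $\psi_i$ are bounded in each $L^r$ with $r<\infty$. So $\ell$ is uniformly Lipschitz on a small $L^p$ ball around $U$. The function $\eps\mapsto\ell(U_\eps)$ is odd and has bounded derivatives. Its derivative at $0$ is $\asymp1$, since $\partial_\eps U_\eps|_{\eps=0}=\sqrt n\,\theta_1U/(p\cosh t)$. We may therefore use the real number $x=\ell(U_\eps)$ as a parameter for small $\eps$. We write
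\[
W_x=U_\eps,\qquad\rho(x)=\rho_R(\eps).
\]
For a small constant $\eta_1$, let
\[
\mathcal O=\{v\in X:\ v\ge0,\ \|v\|_p=1,\ \|v-U\|_p\le\eta_1,\ J(v)\le\eta_1\}.
\]

\begin{proposition}\label{local}
\begin{itemize}
\item[(a)] Let $v\in X$, $v\ge0$, $\|v\|_p=1$ and $J(v)\le J(U)$. Then $\langle v,Rv\rangle\le C$, and for some $|\eps|\le C$,
\begin{equation}\label{lower}
J(v)\ge\delta\rho_R(\eps)+c\|v-U_\eps\|^2-C\delta^2 .
\end{equation}
In particular $\|v-U_\eps\|^2\le C\delta$.
\item[(b)] If $v\in\mathcal O$, then \eqref{lower} holds with $U_\eps=W_{\ell(v)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Note that $J(U)=\delta\rho_R(0)=O(\delta)$. In both cases $J_0(v)$ is small by \eqref{J0}, and Proposition \ref{stability} gives $y$ with $\|v-V_y\|^2\le CJ_0(v)$. The map $(t,\theta)\mapsto(-t,\theta_1,-\theta_2,\dots,-\theta_n)$ fixes $v$. It sends $V_y$ to $V_{\tilde y}$, where $\tilde y$ is symmetric to $y$ about the geodesic that parametrizes the $U_\eps$. The midpoint of $y$ and $\tilde y$ lies on this geodesic. By Lemma \ref{num}(c) it yields $\eps$ with
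\begin{equation}\label{near}
\|v-U_\eps\|^2\le CJ_0(v).
\end{equation}
Since $R\ge-C$,
\[
\langle v,Rv\rangle\ge\rho_R(\eps)-2\|RU_\eps\|_2\|v-U_\eps\|-C\|v-U_\eps\|^2 .
\]
So \eqref{lower} follows from \eqref{near} as soon as $\eps$ is bounded.

In case (b), $\|U_\eps-U\|^2=2\int U^{p-1}(U-U_\eps)\le2\|U-U_\eps\|_p$ is small, so $\eps$ is small. Moreover $|\ell(v)-\ell(U_\eps)|\le C\|v-U_\eps\|$. Thus \eqref{near} remains true with $W_{\ell(v)}$ in place of $U_\eps$.

In case (a), $J_0(v)\ge0$ gives $\langle v,Rv\rangle\le\rho_R(0)$. By Lemma \ref{num}(b), the part of $v$ of degrees $m\ge m_0$ is as small as we wish in $\|\cdot\|$ if $m_0$ is a large constant. A rotation by an angle $\vartheta$ in the $(\theta_1,\theta_2)$-plane moves the remaining part by at most $m_0\vartheta\|v\|$. So, for a small fixed $\vartheta>0$, the rotation moves $v$ very little, and by \eqref{near} the same holds for $U_\eps$. The parameters of $U_\eps$ and of its rotation are at a distance $r$ given by $\cosh r=1+(1-\cos\vartheta)\sinh^2(\eps/\sqrt n)$. Lemma \ref{num}(c) gives $r\le n^{-1/2}$, whence $|\eps|\le C$.
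\end{proof}

\section{Non-degeneracy and reduction}\label{s6}

\subsection{Estimates at a radial minimizer}

Let $\bar v\in X$ be a positive radial minimizer, now normalized by $\|\bar v\|_p=1$. Proposition \ref{local}(a) applies to it. As $\bar v$ is even in $\theta_1$, it is close to both $U_\eps$ and $U_{-\eps}$. Using Lemma \ref{num}(b),(c) and $kB=\frac{n-2s}4H_s+\delta R$, we get
\begin{equation}\label{vbar}
\|\bar v-U\|\le C\delta^{1/2},\qquad\langle\bar v,B\bar v\rangle\le C .
\end{equation}
The equation is $A\bar v=\varrho\bar v^{p-1}$, where $\varrho=1+(p-2)J(\bar v)$ and $J(\bar v)=O(\delta)$. From now on,
\[
d\nu=\bar v^pd\mu,\qquad\Q(f)=\varrho^{-1}\langle\bar vf,A(\bar vf)\rangle=|f|_2^2+(p-2)\E(f),\qquad\mathcal F=\{f:\bar vf\in X\}.
\]
By \eqref{gs}, $\E$ has the form required in Lemma \ref{coercive}. The space $\mathcal F$ is stable under composition with Lipschitz functions. Since $\inf J\ge-C\delta$, the first inequality in \eqref{hyp} holds whenever $\bar vf\in H^\gamma$. Let $\N$ be the operator of the form $\E$ in $L^2(\nu)$. We call $f$ \emph{tame} if $|f|_r\le C_r$ for every $r<\infty$.

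\begin{lemma}\label{tame}
\begin{itemize}
\item[(a)] If $\N f=\Lambda f+g$, where $|\Lambda|\le2$, $|f|_2\le C$ and $g$ is tame, then $f$ is tame.
\item[(b)] $\bar v\le C$, $\int\bar v\,d\mu\le C$, and $\bar v\ge c$ on $\{|t|\le n^{-1/2}\}$.
\item[(c)] $\langle\bar vf,B(\bar vf)\rangle\le C(\E(f)+|f|_2^2)$. If $f$ and $\N f$ are tame, then $\|B(\bar vf)\|_2\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is a form of Gross's hypercontractivity \cite{Gr}. H\"older's inequality gives $|f|_p\ge|f|_2(|f|_2/|f|_1)^{(p-2)/p}$. With the first inequality in \eqref{hyp}, this yields $\E(f)\ge|f|_2^2\big(\frac2p\log\frac{|f|_2}{|f|_1}-1\big)$. Thus
\begin{equation}\label{nash}
\E(f)\le M|f|_2^2\quad\Longrightarrow\quad|f|_2\le C_M|f|_1 .
\end{equation}
Let $r\ge4$, $f_N=\min\{|f|,N\}$ and $w=ff_N^{r/2-1}$. Testing the equation with $ff_N^{r-2}$ gives
\[
\E(w)\le C_r\,\E(f,ff_N^{r-2})\le C_r\big(2|w|_2^2+|g|_r|w|_2^{2-2/r}\big).
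\]
So either $|w|_2^{2/r}\le|g|_r$, or \eqref{nash} applies to $w$. Letting $N\to\infty$, we get $|f|_r\le C_r(|f|_{r/2}+|g|_r)$. Now iterate over $r=4,8,\dots$.

(b) The lower bound follows from \eqref{vbar} and monotonicity, since $U\ge c$ on $\{n^{-1/2}\le|t|\le2n^{-1/2}\}$.

For the upper bound, let $f=\partial_t\bar v/\bar v$. Differentiating the equation gives $\E(f)=|f|_2^2$, so $|f|_2\le C|f|_1$. Now $|f|\,d\nu=\frac1p|\partial_t\bar v^p|\,d\mu$. Hence the set $S=\{\bar v^p\ge\frac12\bar v(0)^p\}$ carries half of $|f|_1$, and the Cauchy--Schwarz inequality gives $\nu(S)\ge c$. If $\bar v(0)\ge4a_0$, then $\bar v\le2(\bar v-U)$ on $S$, and $\nu(S)\to0$ by \eqref{vbar}. So $\bar v\le4a_0$.

Let $u=\varrho^{1/(p-2)}\bar v\asymp\bar v$. The symbol of $A$ equals $1$ at $m=\xi=0$, and $\bar v\in L^1$. Integrating the equation therefore gives $\int u\ln_pu\,d\mu=0$. Since $\ln_pu\le-c$ where $u\le\frac12$, it follows that $\int u\le C\int u^p\le C$.

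(c) By \eqref{AB},
\[
kB(\bar vf)=\varrho\,\bar v^{p-1}\N f+\bar vf\ln_pu ,
\]
and the corresponding identity holds for quadratic forms. The first claim follows from $\bar v^2\ln_pu\le C\bar v^p$. For the second, use $\bar v^{2p-2}\le C\bar v^p$ and
\[
\int\bar v^2f^2(\ln_pu)^2d\mu\le C\int\bar v^{3/2}f^2d\mu\le C|f|_{4p}^2\,\|\bar v\|_{2p/(2p-1)}\le C.\qedhere
\]
\end{proof}

\subsection{Non-degeneracy}

Let $\chi_i=\psi_i\bar v^{1-p}$, so that $\int\chi_if\,d\nu=\int\psi_i\bar vf\,d\mu$, and let $\hat\theta=\sqrt n\,\theta_1$. These functions are tame. The functions $\chi_1$ and $\hat\theta$ have mean zero, and
\begin{equation}\label{test}
\int\chi_1\hat\theta\,d\nu=\int\chi_0\,d\nu\asymp1,\qquad
\E(\hat\theta)=\frac k\varrho\big\langle\bar v,(B^{(1)}-B^{(0)})\bar v\big\rangle\le C .
\end{equation}
Let $\mathcal F_0=\{f\in\mathcal F:\int f\,d\nu=\int\chi_1f\,d\nu=0\}$.

\begin{proposition}\label{gap}
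We have $\E(f)\ge(1+c)|f|_2^2$ for all $f\in\mathcal F_0$.
\end{proposition}

\begin{proof}
As $\bar v$ vanishes at infinity, $\mathcal F$ embeds compactly in $L^2(\nu)$. So the minimum $\Lambda$ of $\E$ on $\{f\in\mathcal F_0:|f|_2=1\}$ is attained at some $f$. We may assume $\Lambda\le2$. Then $\N f=\Lambda f+\sigma\chi_1$ for a real number $\sigma$, and testing with $\hat\theta$ gives $|\sigma|\le C$. Hence $f$ is tame.

For small $h>0$, let $f_h=(1+hf)_+$ and $v=\bar vf_h/|f_h|_p$. Then $v/\bar v=1+hf+O(h^2)$ in each $L^r(\nu)$. Thus $\ell(v)=O(h^2)$ and
\[
\|v-W_{\ell(v)}\|\ge\|v-W_{\ell(v)}\|_p\ge h-Ch^2-C\delta^{1/2}.
\]
On the other hand, Taylor's formula gives
\[
\frac{\Q(f_h)-|f_h|_p^2}{p-2}=\E(f_h)-\int\varphi(f_h)\,d\nu+\varphi(|f_h|_p)\le(\Lambda-1)h^2+Ch^3,
\]
so $J(v)\le\varrho(\Lambda-1)h^2+Ch^3+C\delta$. Compare this with Proposition \ref{local}(b) for a small fixed $h$. Since $\delta\to0$, we obtain $\Lambda-1\ge c$.
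\end{proof}

Every $f\in\mathcal F$ is the sum of an element of $\mathcal F_0$, a constant and a multiple of $\hat\theta$. By \eqref{test}, this has two consequences. First, the second inequality in \eqref{hyp} holds with
\[
\Pi(f)=C\Big|\int f\,d\nu\Big|+C\Big|\int\chi_1f\,d\nu\Big| .
\]
Second, let $g$ be a tame function of $(|t|,\theta_1)$ and let $|a|\le C$. Then the system
\begin{equation}\label{linear}
(\N-1)f=g+\sigma\chi_1,\qquad\int\chi_1f\,d\nu=a
\end{equation}
has a unique solution $(f,\sigma)\in\mathcal F\times\R$, and $f$, $\N f$ are tame and $|\sigma|\le C$. Indeed, the mean of $f$ must be $-\int g\,d\nu$, the multiple of $\hat\theta$ is fixed by $a$, and the Lax--Milgram lemma gives the part in $\mathcal F_0$. Testing with $\hat\theta$ bounds $\sigma$, and Lemma \ref{tame}(a) applies.

\subsection{The reduced energy}

\begin{proposition}\label{reduction}
If $\eta_1$ and $x_0$ are small constants, there are even polynomials $e(x)=\sum e_jx^j$ and $b(x)=\sum b_jx^j$ of degree at most $8$, with bounded coefficients, and functions $v_x\in\mathcal O$ and $\tilde v_x$ for $|x|\le x_0$, such that:
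\begin{itemize}
\item[(a)] $v_0=\bar v$ and $\|B\tilde v_x\|_2\le C$. Up to errors $O(x^{10})$,
\[
\ell(v_x)=x,\qquad J(v_x)=e(x),\qquad\|v_x-\tilde v_x\|_2=0,\qquad\langle v_x,Bv_x\rangle=\langle\tilde v_x,B\tilde v_x\rangle=b(x).
\]
\item[(b)] For all $v\in\mathcal O$ and $|x|\le x_0$,
\begin{equation}\label{reduced}
J(v)\ge e(x)+c\|v-v_x\|_2^2-Cx^{10}-C|\ell(v)-x| .
\end{equation}
\item[(c)] $e_2$ is positive, zero or negative according as $\lambda_1$ is.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1: an approximate solution.} We seek $f^x=\sum_{j=0}^9x^jf_j$ and $\sigma^x=\sum_{j=0}^9x^j\sigma_j$, with $f_0=1$ and $\sigma_0=0$, such that
\begin{equation}\label{approx}
\N f^x-\tfrac12\varphi'(f^x)=\sigma^x(\chi_1-x\chi_0)+O(x^{10}),\qquad\int(\chi_1-x\chi_0)f^x\,d\nu=O(x^{10}).
\end{equation}
Expand $\varphi'$ at $1$. At order $x^j$ we get the system \eqref{linear} for $(f_j,\sigma_j)$. Here $a=\int\chi_0f_{j-1}\,d\nu$, and $g$ is $-\sigma_{j-1}\chi_0$ plus a polynomial in $f_1,\dots,f_{j-1}$ with bounded coefficients. So all $f_j$ and $\N f_j$ are tame. By uniqueness, $f_j$ has the parity of $j$ in $\theta_1$.

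The Taylor remainders of order $10$ of $\varphi(1+u)$, $\varphi'(1+u)$ and $(1+u)_+^p$ are at most $Cu^{10}(1+|u|)^{p_0+1}$ for all real $u$. Therefore \eqref{approx} holds in each $L^r(\nu)$. For the same reason
\[
N_x=|f^x_+|_p\qquad\text{and}\qquad\A(f^x),\quad\text{where }\A(f)=\E(f)-\int\varphi(f)\,d\nu,
\]
are even polynomials in $x$ with bounded coefficients, up to $O(x^{10})$.

By Markov's inequality, for fixed $\eta>0$ the set $\{|f^x-1|>\eta\}$ has $\nu$-measure $O(|x|^N)$ for every $N$. The same bound follows for $|f_-^x|_r$ and for $\E(f^x_-)\le-\int f^x_-\N f^x\,d\nu$. Put
\[
v_x=\bar vf^x_+/N_x,\qquad\tilde v_x=\bar vf^x/N_x .
\]
Lemma \ref{tame}(c), \eqref{approx} and the bound $\|\bar vf\|_2^2\le\varrho\Q(f)$ now give all of (a) except the claim on $J$.

{\bf Step 2: its energy.} For $f\ge0$ we have $\A(f)=(\Q(f)-\frac2p|f|_p^p)/(p-2)$. The maximum of $\A(af)$ over $a>0$ is $\frac1p|af|_p^p$, attained at $a^{p-2}=\Q(f)/|f|_p^p$. Consequently
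\begin{equation}\label{nehari}
J(\bar vf)=\mathcal G\big(\max_{a>0}\A(af)\big),\qquad\mathcal G(y)=J(\bar v)+\varrho\ln_p\big((py)^{1/p}\big).
\end{equation}
On compact subsets of $(0,\infty)$ the derivatives of $\mathcal G$ are bounded and $\mathcal G'\ge c$. Define $e$ by $\mathcal G(\A(f^x))=e(x)+O(x^{10})$. Testing \eqref{approx} with $f^x$ gives $\Q(f^x_+)-N_x^p=(p-2)O(x^{10})$. So for $f=f_+^x$ the optimal $a$ is $1+O(x^{10})$, and the maximum is $\A(f^x)+O(x^{10})$. This completes (a).

{\bf Step 3: the lower bound.} Let $v\in\mathcal O$ and $E=x^{10}+|\ell(v)-x|$. Choose $a>0$ so that $w=av/\bar v-f^x$ has mean zero. Then $a$ is close to $1$, $|w|_p$ is small, and $\Q(w)\le C$. Also $\int(\chi_1-x\chi_0)w\,d\nu=O(E)$, so $\Pi(w)\le C|x||w|_2+CE$. By \eqref{approx},
\[
\A(f^x+w)=\A(f^x)+\E(w)-\int D(f^x,w)\,d\nu+O(E).
\]
With $\eta$ from Lemma \ref{coercive}, let $g=f^x$ where $|f^x-1|\le\eta$, and $g=1$ elsewhere. Since $|\varphi'(u)|\le C(1+|u|)^{p-1/2}$,
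\[
|D(f^x,w)-D(g,w)|\le C\,\mathbf 1_{\{g\ne f^x\}}(1+|f^x|)^{p+1}(1+|w|)^{p-1/2}.
\]
By H\"older's inequality the integral of the right side is $O(x^{10})$. Lemma \ref{coercive} now gives, for small $x_0$,
\[
\A(f^x+w)\ge\A(f^x)+c\,\Q(w)-CE .
\]
Moreover $|a-N_x|\le|w|_p+O(x^{10})$, so $\|v-v_x\|_2\le C\Q(w)^{1/2}+Cx^{10}$. Thus \eqref{reduced} follows from \eqref{nehari}.

{\bf Step 4: the quadratic coefficient.} We have $e_2=\varrho(\E(f_1)-|f_1|_2^2)$. The form $\E(f)-|f|_2^2$ is a positive multiple of $\langle\bar vf,\bar L(\bar vf)\rangle$. By uniqueness in \eqref{linear}, $f_1$ is a function of $t$ times $\theta_1$. Any other element of $\mathcal F$ of this type is a multiple of $f_1$ plus an element of $\mathcal F_0$. These two summands are orthogonal for the form, which is positive definite on $\mathcal F_0$. Together with the remark after Lemma \ref{basic}, this proves (c).
\end{proof}

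By \eqref{vbar}, every positive normalized radial minimizer in $X$ lies in $\mathcal O$. So \eqref{reduced} with $x=0$ shows that $\bar v$ is unique, and $e_2$ is a function of the parameters alone.

\section{Proof of Theorem \ref{thm2}}\label{s7}

We use repeatedly the following fact. If a polynomial of degree at most $8$ is bounded by $M$ on $[-l,l]$, then its $j$-th coefficient is bounded by $CMl^{-j}$.

\medskip
\noindent{\bf Step 1: comparison of the two expansions.}
Apply \eqref{reduced} to $W_x$, for which $J(W_x)=\delta\rho(x)$, and apply Proposition \ref{local}(b) to $v_x$. Together they give, for small $x$,
\begin{equation}\label{compare}
|e(x)-\delta\rho(x)|+\|v_x-W_x\|_2^2\le C(\delta^2+x^{10}).
\end{equation}
Let $\rho_j$ be the Taylor coefficients of $\rho$. Restricting to $|x|\le\delta^{1/5}$, we obtain
\begin{equation}\label{coeff}
|e_j-\delta\rho_j|\le C\delta^{2-j/5},\qquad j=2,4,6,8 .
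\end{equation}
We have $\zeta=\zeta_2x^2+O(x^4)$ with $\zeta_2\asymp1$. Lemma \ref{num}(d) therefore gives
\begin{equation}\label{rho4}
\rho_2=\zeta_2\,\partial_\zeta\rho_R(0),\qquad\rho_4\ge c-C|\rho_2| .
\end{equation}
Next, $B\tilde v_x$ and $BW_x$ are bounded in $L^2$. So \eqref{compare} implies $|b(x)-\langle W_x,BW_x\rangle|\le C(\delta+|x|^5)$, and the same interval gives
\begin{equation}\label{b2}
b_2=\zeta_2\,\partial_\zeta\rho_B(0)+O(\delta^{3/5})\ge c .
\end{equation}

\noindent{\bf Step 2: if $\lambda_1\ge0$, every minimizer is radial.}
Here $e_2\ge0$. By \eqref{coeff}, $\rho_2\ge-C\delta^{3/5}$ and $\delta|\rho_2|\le e_2+C\delta^{8/5}$. By \eqref{coeff} and \eqref{rho4},
\begin{equation}\label{e4}
e_4\ge c\delta-Ce_2,\qquad|e_6|\le C\delta^{4/5},\qquad|e_8|\le C\delta^{2/5}.
\end{equation}
Let $v$ be a minimizer. By Lemma \ref{basic} we may assume that $v\in X$, $v>0$ and $\|v\|_p=1$. Take $\eps$ from Proposition \ref{local}(a). Since $J(v)\le\delta\rho_R(0)$, \eqref{lower} and the convexity of $\rho_R$ in $\zeta$ give
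\[
c\,\zeta^2-C\delta^{3/5}\zeta\le\rho_R(\eps)-\rho_R(0)\le C\delta .
\]
Hence $\zeta\le C\delta^{1/2}$. It follows that $v\in\mathcal O$ and that $x=\ell(v)$ satisfies $|x|\le C\delta^{1/4}$. For such $x$, \eqref{e4} shows that $|e_6|x^6+|e_8|x^8+x^{10}=o(\delta)x^4$. Then \eqref{reduced} gives
\[
0\ge J(v)-J(\bar v)\ge e_2x^2(1-Cx^2)+c\,\delta x^4+c\|v-v_x\|_2^2 .
\]
All three terms are non-negative. So $x=0$ and $v=v_0=\bar v$.

\medskip
\noindent{\bf Step 3: $\lambda_1$ changes sign exactly once.}
Take two values of $T$ in $[c_{n,\gamma},q_{n,\gamma}]$, corresponding to $k$ and $k^\sharp=k+h$ with $0<h\le C\delta$. Mark the objects of the second problem by $\sharp$. By \eqref{AB}, $J^\sharp(v)=J(v)+h\langle v,Bv\rangle$ when $\|v\|_p=1$. Apply \eqref{reduced} for each problem to the curve of the other. For small $x$,
\begin{align*}
e(x)+h\,b(x)&\ge e^\sharp(x)+c\|v_x-v_x^\sharp\|_2^2-Cx^{10},\\
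e^\sharp(x)-h\,b^\sharp(x)&\ge e(x)-Cx^{10}.
\end{align*}
By Proposition \ref{reduction}(a), $|b(x)-b^\sharp(x)|\le C\|v_x-v^\sharp_x\|_2+Cx^{10}$. Adding the two inequalities gives $\|v_x-v_x^\sharp\|_2^2\le C(h^2+x^{10})$, and then
\[
|e^\sharp(x)-e(x)-h\,b(x)|\le C(h^2+x^{10}).
\]
Restricting to $|x|\le h^{1/5}$, we find $e_2^\sharp-e_2=hb_2+O(h^{8/5})$. By \eqref{b2}, $e_2$ is a continuous, strictly increasing function of $k$. So it is strictly decreasing in $T$.

By Theorem \ref{thm1}, $e_2$ is positive at $T=c_{n,\gamma}$ and negative at $T=q_{n,\gamma}$. Let $T_{FS}$ be its unique zero. Together with Theorem \ref{thm1} outside the window, this proves (i), and hence (iii). Step 2 gives (ii).

\medskip
\noindent{\bf Step 4: continuity and limits.}
Fix $n,\gamma$, and suppose that $p_i\to p$ and $T_{FS}(p_i)\to T$. The corresponding radial minimizers, normalized by \eqref{EL}, are symmetric decreasing and bounded in $H^\gamma(\R)$. A subsequence converges in $L^r(\R)$, for all $r$ near $p$, to a radial minimizer $\bar v$ of the limit problem. The potentials $\bar v_i^{p_i-2}$ then converge in $L^{p/(p-2)}$, so $\lambda_1=0$ in the limit. By (i), $T=T_{FS}(p)$.

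At $T=T_{FS}$, \eqref{coeff} and \eqref{rho4} give $\partial_\zeta\rho_R(0)\to0$. In case (II) this means $\kappa\to3$, by \eqref{caseII}. By \eqref{qc} and \eqref{Ylarge}, $q_{n,\gamma}/c_{n,\gamma}-1=\frac{2\gamma}n(1+o(1))$. So \eqref{kappa} reads
\[
\kappa=2+2\,\frac{T-c_{n,\gamma}}{q_{n,\gamma}-c_{n,\gamma}}+o(1),
\]
which gives the first limit in \eqref{limits}. If $n,\gamma$ are fixed and $s\to\gamma$, then \eqref{caseI} and \eqref{kappa} give $T_{FS}\|U\|_2^2\to c_{n,\gamma}$. The second limit follows from
\[
\|U\|_2^2=\frac{c_{n,s}}{q_{n,s}}\,\frac{\int_\R(\cosh t)^{2s-n}dt}{\int_\R(\cosh t)^{-n}dt}.
\]
This proves Theorem \ref{thm2}.\qed

\section{Appendix: Symbols and bubbles}

We prove Lemma \ref{num}. Gauss's integral for the digamma function, applied to \eqref{symbol}, shows that $\sP_a$ has symbol $e^{aY_a}$, where
\begin{equation}\label{Y}
Y_a(m,\xi)=2\int_0^\infty\frac{\sinh ar}{ar}\,\frac{e^{-(n/2-1)r}}{\sinh r}\big(1-e^{-mr}\cos\xi r\big)\,dr .
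\end{equation}
Thus $H_a=\int_0^{Y_a}e^{ay}dy$, and $Y_a\ge0$ is non-decreasing in $a$. Let $\mathcal Y=(m(m+n-2)+\xi^2)/n$ be the symbol of $-\Delta_\Cy/n$. Frullani's integral and the bound $e^r/\sinh r\ge1/r$ give
\begin{equation}\label{Ybounds}
Y_a\ge2\log\Big(1+\frac{2m}n\Big),\qquad Y_a\le Y_1=\log\Big(1+\frac{4n\mathcal Y}{(n-2)^2}\Big)\quad(n\ge3).
\end{equation}

\noindent{\bf Proof of (a).}
The duplication formula gives $q_{n,a}^2=\Theta_a^{(0)}(0)\Theta_a^{(1)}(0)$, that is,
\begin{equation}\label{qc}
q_{n,a}/c_{n,a}=e^{aY_a(1,0)/2}.
\end{equation}
For $n\ge3$ this is at most $(\frac n{n-2})^a$. In both cases (I) and (II) we have $Y_a(1,0)\le C/n$ for $a\le\gamma$. This bounds $\kappa$ and $a_0$. The last claim follows from $\int_\R(\cosh t)^{-n}dt\asymp n^{-1/2}$.

\medskip
\noindent{\bf Proof of (b).}
We have $H_\gamma-H_s\ge n\delta\int_0^{Y_s}ye^{sy}dy\ge\frac12n\delta\,Y_sH_s$. Since $k\ge\frac12$,
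\[
R\ge\frac1{2p}\,nH_s\Big(\frac{nY_s}4-\kappa\Big).
\]
Where $nY_s$ is bounded, so is $nH_s$. This gives $R\ge nH_s-C$. By \eqref{Ybounds}, $nH_s\ge nY_s\ge4\log(1+m)$. So $\sP_s\le2nH_s$ for $m\ge1$, and the claim for large $m$ follows. Finally, \eqref{Y} gives $Y_\gamma(1,\xi)-Y_\gamma(0,\xi)\le Y_\gamma(1,0)\le C/n$. Hence $H_\gamma^{(1)}-H^{(0)}_\gamma\le\frac Cn(1+\gamma H_\gamma^{(0)})$.

\medskip
\noindent{\bf Proof of (c).}
For fixed $(t,\theta)$ and any $\varsigma$, the function $y\mapsto V_y^{\varsigma p/n}$ is a power of the Poisson kernel of $\mathbb H^{n+1}$. It is an eigenfunction of the Laplacian with eigenvalue $\varsigma(\varsigma-n)$. By conformal invariance, $\langle V_y,\sP_sV_{\tilde y}\rangle=\Phi(r)>0$ depends only on $r=\operatorname{dist}(y,\tilde y)$. So $\Phi(0)=1$ and
\[
-\Phi'(r)=\frac np\Big(n-\frac np\Big)(\sinh r)^{-n}\int_0^r\Phi(u)(\sinh u)^n\,du .
\]
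Thus $\Phi$ is decreasing, and $-\Phi'(r)\asymp nr$ for $r\le n^{-1/2}$. Since $\|V_y-V_{\tilde y}\|^2=2-2\Phi(r)$, (c) follows.

\medskip
\noindent{\bf Proof of (d) in case (I).}
Here $a\leq\gamma$ stays in a compact subset of $[0,n/2)$. By \eqref{symbol} and \eqref{Y}, $H_a$ and its $a$-derivatives are bounded by fixed polynomials in $\mathcal Y$. The functions $\partial_\eps^jU_\eps$ are bounded in every Sobolev space. This gives the bounds in $\eps$. The bounds in $\zeta$ follow because $\rho_R$ and $\rho_B$ are even. Up to $\delta$ times polynomially bounded symbols,
\[
R=\tfrac{n-2s}4\big(n\,\partial_aH_a|_{a=s}-\kappa H_s\big),\qquad B=\tfrac{n-2s}4H_s .
\]

Put $z=\sinh^2(\eps/\sqrt n)$, so that $\zeta=n\log(1+z)$. For $\varsigma>0$, the integral $\int V_y^{\varsigma p/n}d\mu$ is an eigenfunction on $\mathbb H^{n+1}$. It is invariant under translations and rotations of $\Cy$, so it is a function $N$ of $z=y_1^2+\dots+y_n^2$ alone. The eigenvalue equation becomes
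\[
z(1+z)N''+\big(\tfrac n2+(\tfrac n2+1)z\big)N'+\tfrac14\varsigma(n-\varsigma)N=0 .
\]
Taking the solution that is regular at $0$, we get
\begin{equation}\label{hyper}
\int U_\eps^{\varsigma p/n}d\mu={}_2F_1\big(\tfrac\varsigma2,\tfrac{n-\varsigma}2;\tfrac n2;-z\big)\int U^{\varsigma p/n}d\mu .
\end{equation}
Now $s\langle U_\eps,H_sU_\eps\rangle=1-\|U_\eps\|_2^2$. So \eqref{hyper} with $\varsigma=n-2s$ and Euler's transformation give
\[
n\,\partial_\zeta\langle U_\eps,H_sU_\eps\rangle=M_sE_s(z),\qquad
M_s=\tfrac{n-2s}n\|U\|_2^2\asymp1,\quad E_s(z)={}_2F_1\big(s,\tfrac n2-s;\tfrac n2+1;-z\big).
\]
In particular $\partial_\zeta\rho_B(0)\ge c$.

Let $S_a$ be the sharp constant in $\langle v,\sP_av\rangle\ge S_a\|v\|^2_{2n/(n-2a)}$, with $\mu$ fixed. It is smooth in $a$, and $S_s=1$. For $v=U_\eps$ the difference of the two sides vanishes at $a=s$, so its $a$-derivative vanishes there too. Use \eqref{hyper} with $\varsigma=n\frac{n-2s}{n-2a}$, together with ${}_2F_1(\frac n2,u;\frac n2;-z)=(1+z)^{-u}$. This gives
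\[
\langle U_\eps,\partial_a\sP_a|_{a=s}U_\eps\rangle=\text{const}+\log(1+z).
\]
Since $\partial_a\sP_a=H_a+a\,\partial_aH_a$, we conclude that
\begin{equation}\label{caseI}
\partial_\zeta\rho_R=\frac{n-2s}{4s}\Big(1-\Big(1+\frac{\kappa s}n\Big)M_sE_s(z)\Big)+O(\delta),
\end{equation}
and the derivatives of the error are also $O(\delta)$. Finally,
\[
-\frac{E_s'(z)}s=\frac{n-2s}{n+2}\,{}_2F_1\big(s+1,\tfrac n2-s+1;\tfrac n2+2;-z\big).
\]
By Euler's integral this is positive and continuous for $0\le s<n/2$ and $z\ge0$. Hence $\partial_\zeta^2\rho_R\ge c$.

\medskip
\noindent{\bf Proof of (d) in case (II).}
In \eqref{Y} we have $0\le\partial_a\frac{\sinh ar}{ar}\le r\sinh r$ and $1-e^{-mr}\cos\xi r\le mr+\frac12\xi^2r^2$. Hence $0\le\partial_aY_a\le C\mathcal Y/n^3$. With \eqref{Ybounds}, we get for $0<a\le1$
\begin{equation}\label{Ylarge}
nY_a=4\mathcal Y+O\big((1+\mathcal Y)^2/n\big),\qquad e^{Y_a}\le1+C\mathcal Y/n .
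\end{equation}
Since $\partial_aH_a=\int_0^{Y_a}ye^{ay}dy+e^{aY_a}\partial_aY_a$, it follows that
\begin{equation}\label{RB}
B=\mathcal Y+O\big((1+\mathcal Y)^2/n\big),\qquad R=2\mathcal Y^2-\kappa\mathcal Y+O\big((1+\mathcal Y)^3/n\big).
\end{equation}

Use the variables $\hat t=\sqrt n\,t$ and $\hat\theta=\sqrt n\,\theta_1$. Then $d\mu\asymp(1-\hat\theta^2/n)^{(n-3)/2}d\hat t\,d\hat\theta$, and
\[
\mathcal Y=-\partial_{\hat t}^2-\big(1-\hat\theta^2/n\big)\partial_{\hat\theta}^2+\tfrac{n-1}n\,\hat\theta\,\partial_{\hat\theta}.
\]
For bounded $\eps$, the formula for $U_\eps$ gives $U_\eps\le Ce^{C|\hat\theta|-|\hat t|}$. It also shows that each derivative of $\log U_\eps$ in $(\hat t,\hat\theta,\eps)$ is bounded by a fixed polynomial in $|\hat t|+|\hat\theta|$. So all $\mathcal Y^l\partial_\eps^jU_\eps$ are bounded in $L^2$. With \eqref{RB}, this proves the upper bounds in (d).

As $n\to\infty$ we have $p\to2$ and $U_\eps/a_0\to\exp(-\frac14\hat t^2-\frac14\eps^2+\frac12\eps\hat\theta)$. Thus $U_\eps^2d\mu$ tends to the standard Gaussian measure centered at $(\hat t,\hat\theta)=(0,\eps)$, and
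\[
\frac{\mathcal YU_\eps}{U_\eps}\longrightarrow\frac12-\frac{\hat t^2}4-\frac{\eps^2}4+\frac{\eps\hat\theta}2 .
\]
The limit has mean $\frac14(1+\eps^2)$ and variance $\frac18+\frac14\eps^2$. Since $\zeta\to\eps^2$, dominated convergence gives
\begin{equation}\label{caseII}
\rho_B=\frac{1+\zeta}4+o(1),\qquad\rho_R=\frac{\zeta^2}8+\frac{3-\kappa}4\,\zeta+\frac{3-2\kappa}8+o(1).
\end{equation}
All derivatives are bounded, so the errors tend to zero with their derivatives. This completes the proof of Lemma \ref{num}.\qed

\end{document}
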